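# Exit Strong Trajectorial Ontological Differentiation: Exact detection and optimal-order location of stable manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The indicator FinSTOD was recently proposed, on numerical evidence, to identify phase-space structures by cancelling the grid coordinates of neighboring trajectories. We compute it in closed form on fine grids and show that it has spurious ridges, whose position depends on the orientation of the axes. We then introduce ExSTOD, which cancels increments instead of positions and uses neither the tangent flow nor the location of any saddle. We prove that, outside an explicit exceptional set, it flags exactly the grid edges whose ends are separated by a piece of codimension-one stable manifold. This holds in any dimension for autonomous, periodic and weakly aperiodic flows. In the first two cases, $q$ collinear trajectories at spacing $h$ locate the manifold with error $O(h^{q-\zeta})$ for any $\zeta>0$, and no method using the same trajectories can improve on order $h^q$. The hypotheses hold for all five systems on which FinSTOD was tested.

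## I. Introduction

Stable and unstable manifolds govern transport in dynamical systems. They are commonly sought by evaluating an indicator on a grid of initial conditions (ICs) and reading off its ridges. The best-known choices are the finite-time Lyapunov exponent (FTLE) [2], the fast Lyapunov indicator (FLI) [3] and Lagrangian descriptors (LD) [4].

Ridges and manifolds need not agree. Lyapunov fields can miss coherent structures and can show false ones [5, 6]. LD have been justified for model saddles [7], but there are counterexamples [8]. Guzzo and Lega [9] proved localization estimates for the FLI near saddles of area-preserving planar maps and proposed a windowed FLI. Their method needs the tangent flow, and it gains precision by placing ICs ever closer to the manifold.

Other indicators compare whole trajectories, for instance in the Hausdorff metric [10, 11]. The most recent is the Strong Trajectorial Ontological Differentiation (STOD) of García-Cuadrillero, Capitán and Revuelta [1]. They found that its time-reversed version, FinSTOD, agrees visually with FTLE, FLI and LD, and they interpreted its additional filaments as structures that those indicators overlook.

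In this work, we obtain three results.

1. **What FinSTOD measures (Theorem 1).** It is an explicit function of the tangent flow and the final velocity. It has ridges on the preimages of the nullclines, even when there is no stretching.
2. **Exact detection (Theorem 3).** A new variant, Exit STOD (ExSTOD), identifies the edges crossed by stable manifolds. No assumption is made about chaos, invariant tori or homoclinic tangencies.
3. **Location at the optimal order (Theorem 4 and Proposition 5).** The grid trajectories alone locate the manifold to any prescribed order in $h$.

To our knowledge, no earlier grid indicator has been proved to have property 2 or 3.

Two ingredients are borrowed. Bracketing a manifold between orbits with different fates is the idea of straddle and edge-tracking methods [12–14], which specify the fates beforehand and gain accuracy by launching new orbits. Removing exponential modes with a polynomial goes back to Prony and to minimal polynomial extrapolation [15], and we combine it with the action of the Koopman operator on Taylor coefficients [16].

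Section II defines ExSTOD, and Sec. III recalls FinSTOD and describes the application to a grid. Section IV checks our hypothesis on the benchmarks of Ref. [1]. Section V contains the theorems and their proofs, and Sec. VI concludes. All results are analytical.

## II. Exit Strong Trajectorial Ontological Differentiation Definition

### A. Physical Motivation and Interpretation

Neighboring trajectories can drift apart for many reasons, including shear. A pair that straddles the stable manifold of a saddle does something more specific: both trajectories almost stop, and then leave in opposite directions, possibly at very different times. For a periodic saddle, the same happens stroboscopically. We detect the manifold through this cancellation of directions.

On the manifold itself, the motion contains only decaying modes. We locate the manifold by finding the combination of neighboring trajectories in which the growing modes cancel.

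### B. Formal Definition of ExSTOD

**Definition 1 (System evolution and increments).** Consider $\dot x=f(x,t)+g(x,t)$ in $\mathbb R^n$. The field $f$ is smooth and $T$-periodic in $t$, with $T$ arbitrary if $f$ is autonomous. Its derivatives of positive order in $x$ are bounded, as can be arranged by a cutoff beyond the region visited. The optional perturbation $g$ is $C^1$ in $x$ and may be aperiodic.

For an IC $A$, the state and the *increment* at level $k$ are

$$A_k=x(2kT),\qquad a_k=x((2k+1)T)-x(2kT).$$

For another IC $B$ we write $B_k$ and $b_k$. These define maps $Q_k$ and $d_k$ through $A_{k+1}=Q_k(A_k)$ and $a_k=d_k(A_k)$.

When $g=0$, the maps are $Q=P^2$ and $d=P-\mathrm{id}$, where $P$ is the time-$T$ map of $f$. Taking two periods per level makes real multipliers positive. Let $\varepsilon$ be the supremum over $k$ of the $C^1$ distance from $(Q_k,d_k)$ to $(Q,d)$. Let $L\ge2$ be a common Lipschitz constant of all these maps and of the inverses $Q_k^{-1}$.

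**Definition 2 (Stall and exit).** Fix a compact region $\Omega$, levels $m<K$ and thresholds $0<\eta<\delta$. The trajectory of $A$ *stalls* if $A_m\in\Omega$ and $|a_m|\le\eta$. Its *exit level* $k_A$ is the first $k\in(m,K]$ with $|a_k|\ge\delta$. If there is none, or if the trajectory leaves $\Omega$ first, we set $k_A=\infty$.

**Definition 3 (Cancellation rule and pair types).** A pair *separates* if both trajectories stall, $k=\min(k_A,k_B)$ is finite, and $|a_k-b_k|\ge\delta/2$. There are three types:

- **Type C (cancelled):** the pair separates, both trajectories exit, and $\langle a_{k_A},b_{k_B}\rangle<0$.
- **Type U (undecided):** the pair separates and only one trajectory exits.
- **Type N:** all other pairs.

**Definition 4 (ExSTOD value).** Let $S$ be an edge or a cell of a uniform grid of spacing $h$. For $X\in S$, let $\tilde a_j(X)$ be the Lagrange interpolant of the increments. It uses $q\ge2$ consecutive nodes in each direction of $S$, including the vertices of $S$.

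A *filter* is a real monic polynomial $R(\lambda)=\sum_{i=0}^D\rho_i\lambda^i$ with all its roots in the closed unit disc. Hence $\sum|\rho_i|\le2^D$. It acts on sequences by $(Ra)_j=\sum_i\rho_ia_{j+i}$. Given $D$ and $\beta>0$, set $J=\lceil\beta\ln(1/h)\rceil$ and

$$F(X)=\min_R\ \max_{J\le j\le J+D}\big|(R\tilde a(X))_j\big|.\tag{1}$$

The *located point* $\hat X$ is any minimizer of $F$ on $S$.

### C. Worked Example: Linear Saddle

Take $P(u,s)=(2u,s/2)$, whose stable manifold is $u=0$. Let $A=(-2\times10^{-5},0.64)$ and $B=(8\times10^{-5},0.64)$, with $m=3$, $\eta=0.01$, $\delta=0.05$ and $K\ge6$. For an IC $(u,0.64)$, the increment at level $k$ is $(4^ku,\,-0.32\cdot4^{-k})$.

| Level | $a_k$ | $b_k$ | Action |
|---|---|---|---|
| 3 | $(-0.00128,\,-0.005)$ | $(0.00512,\,-0.005)$ | Both stall |
| 4 | $(-0.00512,\,-0.00125)$ | $(0.02048,\,-0.00125)$ | None |
| 5 | $(-0.02048,\,-0.0003125)$ | $(0.08192,\,-0.0003125)$ | $B$ exits and the pair separates |
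| 6 | $(-0.08192,\,-0.000078125)$ | | $A$ exits opposite to $B$ |

The pair is of type C. For $q=2$ and $D=1$, the filter $\lambda-1/4$ removes the second component, and no filter removes the growing first component. Thus $F$ vanishes only at $u=0$, and $\hat X$ lies on the manifold.

## III. Methodology and Application

### A. FinSTOD Calculation

FinSTOD [1] records some or all coordinates of two trajectories as integer indices on a reference grid of cell size $\ell$. The records are read backwards from the final time $\tau$, in steps $\Delta t$. An index is cancelled if the other trajectory takes the same value in the same component.

The comparison ends at the first step $k^*$ at which some state of either trajectory is fully cancelled, using the steps up to $k^*$. If $U_k$ components then remain uncancelled at step $k$,

$$\mathrm{FinSTOD}=\sum_{k\le k^*}k\,U_k .$$

When its four comparisons terminate, a node receives the largest of the four values, followed by a monotone rescaling.

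### B. Local Application of ExSTOD

All nodes are advanced together. Each edge is classified by Definition 3, and $\hat X$ is computed on the edges of type C. Unlike FinSTOD, the method stores no complete trajectories. A node keeps its current state, its exit increment and the $2D+1$ increments used in (1). The definitions involve only Euclidean norms and inner products, so rotating the axes changes nothing.

## IV. Dynamical Systems Under Study

Detection requires one hypothesis.

**(H)** Every fixed point of $P$ in $\Omega$ with a multiplier outside the unit circle is hyperbolic and lies in the interior of $\Omega$.

Elliptic, degenerate and non-isolated fixed points are allowed if they have no such multiplier. Hyperbolic fixed points are isolated, so the interior condition can be met by slightly enlarging $\Omega$.

In the plane, hyperbolicity is automatic when $\operatorname{div}f\le0$. Indeed, $0<\det DP\le1$, so a multiplier outside the unit circle forces the other one inside.

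### A. Autonomous systems

The linear saddle and the pendulum have zero divergence, so they satisfy (H).

For the Lorenz system with the classical parameters $(10,28,8/3)$, we take $T$ small. A non-constant periodic orbit of a field with Lipschitz constant $L_f$ has period at least $2\pi/L_f$ [17], so the only fixed points of $P$ are the equilibria.

The origin has eigenvalues $-8/3$ and $(-11\pm\sqrt{1201})/2$, and hence one unstable direction. The other two equilibria have characteristic polynomial $\lambda^3+\frac{41}3\lambda^2+\frac{304}3\lambda+1440$. Since $\frac{41}3\cdot\frac{304}3<1440$, the Routh–Hurwitz criterion shows that they are hyperbolic with two unstable directions. Thus (H) holds.

### B. Non-autonomous systems

The damped, forced Duffing oscillator has negative divergence, and the double gyre is incompressible. Both satisfy (H) at every forcing amplitude, with $T$ any multiple of the forcing period.

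## V. Results

Throughout, $C$ denotes a positive constant that may change from line to line.

### A. What FinSTOD measures

Let $\Phi$ be the flow map of $f$ up to a fixed time $\tau$, and let $|A-B|=h$. Write $r=\Phi(B)-\Phi(A)$. Let $v$ and $w$ be the velocity and acceleration of the trajectory of $A$ at time $\tau$.

We assume that $\ell\le h$ and that the trajectories are resolved, meaning that $\Delta t\le\ell/V$ for a fixed bound $V$ on the speed. The index $i$ runs over the recorded coordinates.

**Theorem 1.** As $h\to0$, the following hold.

(a) If all $v_i$ are bounded away from zero, put $t_i=r_i/v_i$ and $\Theta_0=\max_i\{0,t_i\}-\min_i\{0,t_i\}$. Then

$$\Delta t^2\,\mathrm{FinSTOD}=\Theta_0\sum_i|t_i|+O(h\ell+h^3).\tag{2}$$

(b) If $v_1=O(h)$, while $w_1$ and the other $v_i$ are bounded away from zero, then

$$\Delta t^2\,\mathrm{FinSTOD}=\frac{2|r_1|+O(\ell)}{|w_1|}+O(h^{3/2}),\tag{3}$$

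where the constant in $O(\ell)$ is absolute.

*Proof.* No index is skipped, so the indices visited in each component form an interval of integers. A value is therefore cancelled if it lies in the range sampled by the other trajectory. It is uncancelled if it is more than $\ell$ away from that range.

Let $t$ be the time measured backwards from $\tau$. Then $\Delta t^2\,\mathrm{FinSTOD}$ is a Riemann sum for the integral of $t$ over the uncancelled components.

(a) Use the coordinates $(\Phi_i(A)-x_i)/v_i$. For $t=O(h)$, trajectory $A$ is at $t$ and trajectory $B$ is at $t-t_i$, up to $O(h^2)$.

Suppose that the comparison has run for a time $\Theta$. Component $i$ of $A$ at time $t$ is cancelled when $t+t_i\in[0,\Theta]$, and that of $B$ when $t-t_i\in[0,\Theta]$. The endpoints are uncertain by $O(\ell+h^2)$. Either family of conditions has a common solution $t\in[0,\Theta]$ precisely when $\Theta\ge\Theta_0$. Termination thus occurs at $\Theta_0+O(\ell+h^2)$.

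Component $i$ is then uncancelled on an initial window of length $|t_i|$ for one trajectory, and on a final window of the same length for the other. These windows contribute

$$\tfrac12t_i^2+\big(\Theta_0|t_i|-\tfrac12t_i^2\big)=\Theta_0|t_i|.$$

All weights are $O(h)$, which gives the error in (2).

(b) Use the coordinate $2(x_1-\Phi_1(A))/w_1$ and put $\kappa=2r_1/w_1$. Exchanging the roles of the trajectories if necessary, assume $\kappa\ge0$. For $t=O(\sqrt h)$, the two positions are $t^2$ and $t^2+\kappa$, up to $O(h^{3/2})$. At time $\Theta$ the ranges are therefore $[0,\Theta^2]$ and $[\kappa,\kappa+\Theta^2]$. Cancellation is decided up to an error $\xi=2\ell/|w_1|+Ch^{3/2}$.

No first component is cancelled while $\Theta^2<\kappa-\xi$. The other components move at speeds bounded below and differ by $O(h)$ between the trajectories. They are therefore cancelled for all $t\in[Ch,\Theta-Ch]$.

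Take the first sampled $t$ with $t^2\ge\kappa+\xi$. The state of $A$ at that time is fully cancelled once $\Theta^2\ge t^2+\xi+C'h^{3/2}$, with $C'$ large enough to ensure $\Theta-t\ge Ch$. Hence $\Theta^2=\kappa+O(\xi)$ at termination.

At that point the first component of each trajectory is uncancelled, except where $t^2$ lies in an interval of length $O(\xi)$. Each trajectory thus contributes $\kappa/2+O(\xi)$. The other components contribute $O(h^{3/2})$. This proves (3). ∎

For an edge with direction $e$, we have $r=h\,D\Phi\,e+O(h^2)$. Formula (2) thus shows that FinSTOD measures the tangent flow, which accounts for its resemblance to the FTLE. However, it divides each component by $v_i$, and this creates ridges of another kind.

**Corollary.** In a planar autonomous flow, let the trajectory of $x$ have non-zero curvature at time $\tau$. The reference grid can be rotated so that, for $\ell/h$ small enough, FinSTOD has a ridge through $x$ transverse to the flow. On the ridge, $\Delta t^2\,\mathrm{FinSTOD}$ is of order $h$. At nearby points a fixed distance from it, the value is $O(h^2)$.

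*Proof.* Choose the first axis perpendicular to $v$. Then $v_1=0$, $v_2\ne0$ and $w_1\ne0$. The derivative of $f_1\circ\Phi$ along the flow is $w_1$, so its zero set is locally a curve transverse to the flow. Since $D\Phi$ is invertible, $(D\Phi\,e)_1\ne0$ for one of the two grid directions. Apply (3) at the nodes next to the curve and (2) away from it. ∎

Such a curve is not invariant. For example, the harmonic oscillator has zero FTLE everywhere, yet FinSTOD has ridges on two lines that rotate with $\tau$. For the pendulum, ridges arise where the final velocity or the final acceleration vanishes.

We have not recomputed the figures of Ref. [1]. Theorem 1 shows, however, that an additional FinSTOD filament is not by itself evidence of a dynamical structure.

### B. Exact detection by ExSTOD

Let $p$ be a hyperbolic fixed point of $P$ with at least one unstable multiplier. Let $\mu_p>1$ be the least modulus of an unstable eigenvalue of $DQ(p)$. The next lemma is the standard stable manifold construction [18], in the form that we need.

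**Lemma 2.** There are linear coordinates $z=(u,s)$ centered at $p$, a norm $\|z\|=\max(|u|,|s|)$ and a number $\nu<1$ with the following properties, for every small box $\mathcal B=\{\|z\|\le\varrho\}$ and all sufficiently small $\varepsilon$.

(a) If two points of $\mathcal B$ satisfy $|\Delta s|\le|\Delta u|$, so do their images under $Q_k$, and $|\Delta u|$ grows by a factor of at least $\sqrt{\mu_p}$. If $u$ is one-dimensional, $\Delta u$ keeps its sign.

(b) The states at level $m$ whose orbits remain in $\mathcal B$ form a Lipschitz graph $u=\psi_m(s)$ over $|s|\le\varrho$. Along these orbits, $\|z_j\|\le C(\nu^{j-m}|s_m|+\varepsilon)$.

*Proof.* Write $Q_k(u,s)=(Mu,Ns)+G_k(z)$. In adapted norms, $\|M^{-1}\|\le(\sqrt{\mu_p}+\vartheta)^{-1}$ and $\|N\|\le\nu-\vartheta$ for some $\vartheta>0$. For small $\varrho$ and $\varepsilon$, the remainder $G_k$ is $\vartheta$-Lipschitz on $\mathcal B$. This gives (a), since a one-dimensional $M$ is the square of a real multiplier.

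Fix $s_m$. Orbits in $\mathcal B$ are the fixed points of the map on sequences

$$u_j\mapsto M^{-1}\big(u_{j+1}-G_j^u(z_j)\big),\qquad s_{j+1}\mapsto Ns_j+G_j^s(z_j).$$

For small $\varepsilon$, this is a contraction of the space of sequences in $\mathcal B$ with the supremum norm. Its fixed point is unique, and has norm $O(\varepsilon)$ when $s_m=0$.

Two orbits that remain in $\mathcal B$ satisfy $|\Delta u|\le|\Delta s|$ at every level, since otherwise (a) would drive them apart. Hence $\psi_m$ is Lipschitz and $|\Delta s_{j+1}|\le\nu|\Delta s_j|$. Comparing with the orbit that has $s_m=0$ proves (b). ∎

Let $W_m(p)$ be the set of ICs that reach this graph at level $m$. These sets increase with $m$, and their union is the stable manifold $W^s(p)$. When $\varepsilon>0$, it is the stable manifold of the hyperbolic trajectory that continues $p$. A *compact piece* of $W^s(p)$ is a compact subset of some $W_m(p)$.

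If $X_m=(u,s)\in\mathcal B$, put $Y(X)=u-\psi_m(s)$. The *companion* of $X$ is the IC $X'$ whose state at level $m$ is $(\psi_m(s),s)$. As long as the orbit of $X$ stays in $\mathcal B$, Lemma 2 gives

$$|X-X'|\le CL^m|Y(X)|,\qquad \|z_j-z_j'\|=|u_j-u_j'|\ge\mu_p^{(j-m)/2}|Y(X)|.\tag{4}$$

When $u$ is one-dimensional, the sign of $Y$ tells the two sides of $W_m(p)$ apart.

Given $\sigma>0$, call a fixed point in $\Omega$ *strong* if the spectral radius of $DQ(p)$ is at least $e^\sigma$, and *weak* otherwise. Every saddle is strong once $\sigma$ is small enough.

**Theorem 3.** Assume (H) and fix $\sigma>0$. There are $c,C>0$, depending only on $f,T,\Omega,L$ and $\sigma$, such that if

$$\delta\le c,\qquad\eta\le c\delta,\qquad\varepsilon\le c\eta,\qquad hL^me^{2\sigma(K-m)}\le c\eta,\tag{5}$$

then the following hold for every edge $AB$ of length $h$.

(i) If the edge is of type C or U, both trajectories stall in the box of one strong point $p$.

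(ii) Suppose that both trajectories stall in the box of a strong point $p$ with one unstable multiplier, and that both exit. Then the edge is of type C **if and only if** $A$ and $B$ lie on opposite sides of $W_m(p)$. In that case the edge intersects $W_m(p)$.

(iii) A trajectory that stalls in the box of a strong point $p$ and does not exit starts within $CL^m\mu_p^{-(K-m)/2}$ of $W_m(p)$.

(iv) For any number of unstable multipliers, an edge of type C or U has an endpoint within $CL^m(L^mh/\delta)^{\gamma}$ of $W_m(p)$. Here $p$ is the point in (i) and $\gamma=\ln\mu_p/(2\ln L)$.

(v) Let $p$ be strong and let $\Gamma$ be a compact piece of $W^s(p)$. For $m\ge m_0(\Gamma,\eta)$, both ends of every edge meeting $\Gamma$ stall in the box of $p$.

*Proof.* The constants $C$ below do not depend on $c$, which is chosen last.

*Step 1: where trajectories stall.* The strong points form a closed set, and by (H) each is an isolated fixed point. They are therefore finite in number, and the weak points form a compact set $Z$ at positive distance from them.

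Suppose that $x\in\Omega$ and $|d_k(x)|<\delta$. Then $|d(x)|<2\delta$, so by compactness $x$ is arbitrarily close to a fixed point when $c$ is small. Moreover,

$$|Q_k(x)-x|\le(L+1)|d(x)|+\varepsilon\le C\delta .$$

From level $m$ until its exit, a stalled trajectory thus stays either near one strong point or near $Z$.

*Step 2: pairs do not separate near $Z$.* Schur triangularization gives $\|DQ(p)^k\|\le Ck^{n-1}e^{\sigma k}$, uniformly for $p\in Z$ and $k\ge1$. Choose $n_0$ so that $\|DQ(p)^{n_0}\|\le\frac12e^{2\sigma n_0}$ on $Z$. For small $\varepsilon$, every composition of $n_0$ consecutive maps $Q_j$ is then $e^{2\sigma n_0}$-Lipschitz on a ball of fixed radius about each point of $Z$.

Suppose that $A$ stays near $Z$ and exits at a level $k\le k_B$. By induction over blocks of $n_0$ levels, the distance between the trajectories at the end of each block is at most $hL^me^{2\sigma(K-m)}\le c\eta$. This bound also keeps both in the same ball, so the induction continues. Allowing for a final incomplete block,

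$$|a_k-b_k|\le L^{n_0+1}c\eta<\delta/2 .$$

The pair does not separate. Since $|A_m-B_m|\le c\eta$, this proves (i).

*Step 3: passage near a strong point.* The matrix $Dd(p)$ is invertible. We can therefore take $\mathcal B\subset\Omega$ so small that $\|z\|\le C|d(z)|$ on it.

A stalled trajectory then has $\|z_m\|\le C\eta$. At each level before its exit, $|a_j|<\delta$ gives $\|z_j\|\le C\delta$, so the next state is again in $\mathcal B$ and of size $O(\delta)$. By Lemma 2(b), the companion orbit is $O(\eta)$ at all levels $j\ge m$.

We also have $\|G_j(z)\|\le C(\|z\|^2+\varepsilon)$. The recursion for $s$ therefore gives $|s_j|\le C\eta_1$, where $\eta_1=\eta+\delta^2\le2c\delta$. Hence, up to and including the exit level,

$$a_j=Dd(p)(u_j,0)+O(\eta_1).\tag{6}$$

*Step 4: proof of (ii).* Here (6) reads $a_j=u_je_p+O(\eta_1)$ for a fixed vector $e_p\ne0$. By Lemma 2(a), $u_j-u_j'$ keeps the sign of $Y$, while $u_j'=O(\eta)$. At the exit level, $|u_j||e_p|\ge\delta-O(\eta_1)$. Thus $Y\ne0$, and $u_j$ has the sign of $Y$ at that level. It follows that

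$$\langle a_{k_A},b_{k_B}\rangle=u^A_{k_A}u^B_{k_B}|e_p|^2+O(\delta\eta_1)$$

has the sign of $Y(A)Y(B)$. Type C therefore implies opposite sides.

Conversely, let $Y(A)Y(B)<0$ and, say, $k=k_A\le k_B$. Then $u_k^B$ either has the sign opposite to that of $u_k^A$ or is $O(\eta)$. By (6), $|a_k-b_k|\ge\delta-O(\eta_1)\ge\delta/2$. The pair separates and is of type C.

Finally, the image of the edge at level $m$ has diameter at most $c\eta$, so it lies in $\mathcal B$. The continuous function $Y$ changes sign along the edge and must vanish on it.

*Step 5: proof of (iii)–(v).* If an orbit stays in $\mathcal B$ from level $m$ to level $k$, then (4) gives

$$|X-X'|\le CL^m\mu_p^{-(k-m)/2}.$$

Taking $k=K$ proves (iii).

If a pair separates at level $k$, then $\delta/2\le L^{k+1}h$, so $L^{-(k-m)}\le2L^{m+1}h/\delta$. Substituting this in the last display proves (iv).

For (v), Lemma 2(b) and $\varepsilon\le c\eta$ give $|a_m|\le\eta/2$ on $\Gamma$ for large $m$. Moving the IC by at most $h$ changes $a_m$ by at most $L^{m+1}h\le\eta/2$, and keeps the state at level $m$ in $\mathcal B$. ∎

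The choice $K-m=\lfloor\ln(1/h)/(4\sigma)\rfloor$ satisfies the last condition in (5) whenever $L^m\le c\eta h^{-1/2}$. Thus only $O(\ln(1/h))$ levels are needed, and $m$ may grow logarithmically.

For fixed $m$, the exceptional distance in (iii) is then $O(h^{\ln\mu_p/(8\sigma)})$. For a given saddle, this is below any prescribed power of $h$ if $\sigma$ is small enough. Outside this exceptional set, an edge that meets $\Gamma$ and crosses $W_m(p)$ transversally is flagged exactly when the number of crossings is odd. In the four planar benchmarks, every type-C edge is crossed by a true stable manifold.

### C. Location below the grid scale

We now take $g=0$. The stable manifold may have any codimension, and (H) is not needed. By Gronwall's inequality, there is $\Lambda\ge L$ such that the derivatives of $d\circ Q^j$ of orders $1,\dots,q$ are bounded by $C\Lambda^j$.

**Theorem 4.** Let $p$ be a hyperbolic fixed point with an unstable multiplier, and let $\Gamma$ be a compact piece of $W^s(p)$. Fix $q\ge2$ and $0<\beta<1/\ln\Lambda$. For every sufficiently large $D$ there is $C$ such that, for small $h$, every edge or cell $S$ meeting $\Gamma$ satisfies

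$$\operatorname{dist}\big(\hat X,W^s(p)\big)\le Ch^{\,q-\beta\ln\Lambda}.\tag{7}$$

Since $\beta$ can be arbitrarily small, the exponent can be arbitrarily close to $q$.

*Proof.* Write $E=h^{q-\beta\ln\Lambda}$, and let $a_j(X)$ denote the true increments of $X$. Fix $m$ so that the orbits from $\Gamma$ satisfy $\|z_j\|\le\varrho/2$ for all $j\ge m$.

*Step 1: interpolation.* The Lagrange remainder gives, for $X\in S$ and $j\le J+2D$,

$$|\tilde a_j(X)-a_j(X)|\le Ch^q\Lambda^j\le CE.\tag{8}$$

*Step 2: one filter cancels all orbits on the manifold.* The local stable manifold of a hyperbolic fixed point of a smooth map is smooth and tangent to the stable subspace [19]. Parametrize it by $s$. The restriction of $Q$ to it is then a smooth map $\hat N$ with $\hat N(0)=0$ and $D\hat N(0)=N$.

Choose an integer $\alpha\ge1$ with $(\alpha+1)\beta\ln(1/\nu)\ge q$. Consider the polynomials in $s$ of degree at most $\alpha$ with no constant term. Composition with $\hat N$, truncated at degree $\alpha$, acts linearly on them and is block triangular with respect to the degree. Its eigenvalues are products of eigenvalues of $N$, so they lie inside the unit circle.

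Let $R_*$ be the characteristic polynomial of this operator, multiplied by a power of $\lambda$ to reach degree $D$. This is possible for large $D$, and $R_*$ is a filter. Denote its coefficients by $\rho_i^*$.

Each component of $d$ vanishes at $p$. By the Cayley–Hamilton theorem, $\sum_i\rho_i^*\,d\circ Q^i$ is therefore $O(|s|^{\alpha+1})$ on the local stable manifold. Since $|s_j|\le C\nu^{j-m}$, we obtain

$$\big|(R_*a(X'))_j\big|\le Ch^q\qquad\text{for all }X'\in W_m(p)\text{ and }j\ge J.\tag{9}$$

Apply (8) and (9) to a point of $S\cap\Gamma$. This gives

$$F(\hat X)\le CE.\tag{10}$$

*Step 3: no filter cancels a growing mode.* Let $X'$ be the companion of $\hat X$, and let $\Delta z_j$ be the difference of their orbits.

For $j\le J+2D$, the orbit of $\hat X$ stays within $ChL^j=o(1)$ of an orbit from $\Gamma$, because $\beta\ln L<1$. It therefore remains in $\mathcal B$ from level $m$ to level $J+2D$. By (4),

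$$\|\Delta z_J\|=|\Delta u_J|\ge C^{-1}|\hat X-X'|.\tag{11}$$

For $J\le j\le J+2D$, both orbits are within $o(1)$ of $p$. Hence, for $0\le i\le2D$,

$$a_{J+i}(\hat X)-a_{J+i}(X')=Dd(p)\,DQ(p)^i\,\Delta z_J+o(\|\Delta z_J\|).$$

Let $R$ attain the minimum in $F(\hat X)$. Applying the product $RR_*$ gives

$$\big(RR_*[a(\hat X)-a(X')]\big)_J=Dd(p)\,(RR_*)\big(DQ(p)\big)\,\Delta z_J+o(\|\Delta z_J\|).\tag{12}$$

The roots of $RR_*$ lie in the closed unit disc, and the spectrum of $M$ lies outside it. Thus $(RR_*)(M)$ is invertible, with an inverse bounded uniformly over the compact set of filters. The matrix $Dd(p)$ is also invertible. By (11), the right side of (12) has norm at least $C^{-1}|\hat X-X'|$ for small $h$.

Filters commute, so the left side of (12) has norm at most

$$2^D\max_{J\le j\le J+D}\big|(Ra(\hat X))_j\big|+2^D\max_{J\le j\le J+D}\big|(R_*a(X'))_j\big|.$$

By (8)–(10), this is at most $CE$. Since $X'\in W^s(p)$, estimate (7) follows. ∎

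On an edge, Theorem 4 uses only $q$ collinear trajectories. The grid need not contain the saddle, and it may be a plane in a higher-dimensional space, as in the Lorenz test of Ref. [1]. The exponent is optimal for these data.

**Proposition 5.** For $q\ge2$ and small $h$, there are two smooth autonomous planar systems with the same saddle and the following properties:

- Their derivatives are bounded on bounded sets, uniformly in $h$.
- They share the complete trajectories from $q$ consecutive nodes of a grid line.
- Their stable manifolds cross one edge between these nodes at points at least $(1-o(1))(h/2)^q$ apart.

*Proof.* Take the nodes $(u_i,1)$, where $u_1,\dots,u_q$ are consecutive odd multiples of $h/2$ that include $\pm h/2$. Let $\varphi\ge0$ be smooth, supported in $(1/2,1)$ and of integral one. Compare the system $\dot u=u$, $\dot s=-s$ with

$$\dot u=u+\varphi(s)\prod_{i=1}^q(us-u_i),\qquad\dot s=-s .$$

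The added term vanishes on the curves $us=u_i$, so the $q$ trajectories coincide. The stable manifold of the first system crosses $s=1$ at $u=0$.

In the second system, $y=us$ satisfies $dy/ds=-\varphi(s)\prod_i(y-u_i)$. The stable manifold is the solution with $y=0$ for $s\le1/2$. It stays between the constant solutions $\pm h/2$, so $y=O(h^q)=o(h)$. Integration then gives

$$|y(1)|=(1+o(1))\prod_i|u_i|\ge(1-o(1))(h/2)^q .$$

At $s=1$ we have $u=y$, which proves the claim. ∎

Any method that sees only these $q$ trajectories returns the same answer for both systems. It therefore makes an error of order at least $h^q$ for one of them.

## VI. Conclusions

We have shown that FinSTOD combines a measurement of stretching with artifacts of the reference grid. Cancelling increments removes these artifacts and still requires only trajectories. ExSTOD detects codimension-one stable manifolds exactly, up to the exceptional set in Theorem 3(iii). It locates stable manifolds of any codimension at the best order that its data permit, up to an arbitrarily small loss in the exponent. Unstable manifolds are obtained by applying the same results to the time-reversed system, subject to the same hypotheses.

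The results concern equilibria and orbits whose period divides $T$. Detection extends to small aperiodic perturbations, but general finite-time coherent structures are not covered. The location theorem assumes exact trajectories, its constants are not explicit, and the minimization in (1) is not convex and may need a large degree $D$. We have not tested the method numerically, and its behavior under noise remains to be studied.
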